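# Constant Stepsizes Suffice: Sharp Rates for Asynchronous SGD on Graphs under Arbitrary Delays

Claude

*Autonomous unpublished manuscript*

## Abstract

For smooth objectives with unbounded gradients, the known rates of constant-stepsize asynchronous SGD contain a factor $\sqrt{n\tau_{\max}}$, where $n$ is the number of workers and $\tau_{\max}$ is the largest delay. This is so both with a central server and on a graph. We remove this factor without changing the algorithm. With a server, one constant stepsize attains the rates previously obtained by adapting to delays, for convex and non-convex objectives. On graphs, we obtain a delay-free non-convex rate and a matching lower bound. The convex analogue holds, and is tight, when communications mix in total variation. Under mean-square mixing alone it holds up to an additive logarithm, and we prove that some unbounded correction is necessary.

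## 1 Introduction

We study the minimization of $f(x)=\mathbb E[F(x,\xi)]$ by $n$ agents that compute stochastic gradients at their own pace and exchange models over a network. An agent may then apply a gradient computed at a point that the network left long ago.

Even, Koloskova and Massoulié (2024) introduced AGRAF SGD, a single recursion covering many such methods. Suppose that the network mixes in $H$ iterations and that $N$ gradients are applied in an arbitrary order. The leading deterministic term of their smooth rates (Theorems 3.1 and 4.1 there) is then proportional to
$$\frac{nH+\sqrt{n\tau_{\max}}}{N}.$$
One straggler can make $\tau_{\max}$ as large as $N$, which turns this term into $\sqrt{n/N}$. They suggest that delay-dependent stepsizes should remove $\tau_{\max}$, and point out that a node in a decentralized system cannot observe its delay. We show that such stepsizes are not needed.

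### 1.1 Contributions

**(i)** For non-convex objectives, we delete $\sqrt{n\tau_{\max}}$ from the rate of AGRAF SGD (Theorem 1).

**(ii)** For convex objectives, we replace it by $n\log(\tau_{\max}/n)$ in general. We delete it under total-variation mixing, or with a server (Theorem 2). In both the convex and the non-convex case, plain Asynchronous SGD thus matches its delay-adaptive variants.

**(iii)** We prove lower bounds that match the delay-free rates in every parameter, for every constant stepsize (Theorem 3).

**(iv)** We show that the delay-free convex rate is false under mean-square mixing alone (Theorem 4).

### 1.2 Related works

**Asynchronous optimization.** Virtual iterates (Mania et al., 2017) give rates linear in $\tau_{\max}$ (Stich and Karimireddy, 2020). Koloskova et al. (2022) lowered this to $\sqrt{n\tau_{\max}}$ for constant stepsizes. Erickson and Johansson (2026) still list this as the rate of the unmodified method.

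Earlier delay-free rates assume bounded gradients or modify the algorithm. The modifications include discarding gradients (Cohen et al., 2021; Attia et al., 2024), adapting stepsizes (Mishchenko et al., 2022; Koloskova et al., 2022) and clipping (Erickson and Johansson, 2026). Attia et al. (2024, Theorem 4) show that fixed stepsizes must suffer from $\tau_{\max}$ when the number of machines is unrestricted. Their example uses $\tau_{\max}+1$ machines, so it is consistent with our results.

**Decentralized SGD and asynchrony.** The mixing assumption we use originates in Koloskova et al. (2020). Takezawa et al. (2026) refine the synchronous rates for a fixed symmetric matrix, whereas our lower bounds concern worst-case time-varying schedules. Zhou and Pu (2025) analyze asynchronous communication under bounded delays. Tyurin and Richtárik (2024) design other algorithms, with near-optimal time complexity under bounded computation and communication times. Their model differs from ours, and we make no claim of optimality among all algorithms.

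**Techniques.** Blocks of updates appear in Islamov et al. (2024). Comparison with past iterates comes from Shamir and Zhang (2013). Inequality (10) is a discrete form of an estimate of Brezis (1973); see also Taylor and Bach (2019). Asymmetric quadratics were used for Local SGD lower bounds by Glasgow et al. (2022). The slow rotation in Appendix E follows an idea of Baillon (1978) and Hundal (2004).

## 2 Algorithmic Framework

### 2.1 The sequence studied

Each node $v\in\mathcal V=\{1,\dots,n\}$ holds a model $x_v^k\in\mathbb R^d$, with $x_v^0=x^0$. Bold letters stack the nodes' vectors as rows, and $\bar x^k=\frac1n\sum_vx_v^k$. At iteration $k$, a non-empty set $\mathcal I_k$ of nodes finishes computing, and
$$\mathbf x^{k+1}=W_k\mathbf x^k-\gamma\mathbf g^k,\qquad g_v^k=\mathbb 1_{v\in\mathcal I_k}\nabla F\big(x_v^{r(k,v)},\xi_v^k\big).\tag{1}$$
Here $r(k,v)\le k$ is the iteration at which $v$ read its model. It is strictly later than the iteration of the previous update of $v$. In AGRAF SGD a node restarts at once. Our upper bounds also allow idling, and our lower bounds do not use it. We call $(W_k,\mathcal I_k,r(k,\cdot))_{k\ge0}$ the **schedule**.

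Number the gradient updates $t=1,2,\dots$ in the order in which they are applied, breaking ties by node index. Update $t$ is made by node $v_t$ at iteration $k_t$, using the **query point** $z_t$ read at iteration $r_t$. Let $s_t$ be the number of updates made before iteration $r_t$. The **delay** of update $t$ is $t-s_t$.

### 2.2 The server variant

If nodes read $\bar x^r$ instead of $x_v^r$, then $(\bar x^k)$ is classical Asynchronous SGD with $n$ workers and stepsize
$$\eta=\gamma/n.$$
The matrices then play no role, and we set $H=1$.

## 3 Assumptions and Notations

The function $f$ is $L$-smooth, with infimum $f^\star$, and $\Delta\ge f(x^0)-f^\star$. In the convex case, $D\ge\|x^0-x^\star\|$ for some minimizer $x^\star$. All nodes share the same objective; this is the setting in which $\tau_{\max}$ appears in Even et al. (2024).

We write $J=\frac1n\mathbf 1\mathbf 1^\top$ and $W^{(k:\ell)}=W_{\ell-1}\cdots W_k$. The symbols $c>0$ and $O(\cdot)$ refer to absolute constants.

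**Assumption 1 (Noise).** The samples are i.i.d. and independent of the schedule. For all $x$, $\mathbb E\nabla F(x,\xi)=\nabla f(x)$ and $\mathbb E\|\nabla F(x,\xi)-\nabla f(x)\|^2\le\sigma^2$.

**Assumption 2 (Mean-square mixing).** We have $W_kJ=JW_k=J$ and $\|W_k\|_{\rm op}\le1$. For an integer $H\ge1$, all $k$ and all $u\perp\mathbf 1$,
$$\mathbb E\big[\|W^{(k:k+H)}u\|^2\mid\text{schedule before iteration }k\big]\le\tfrac14\|u\|^2.$$

This is the ergodic mixing assumption of Even et al. (2024), with mean preservation and non-expansiveness made explicit. Their parameters $(\rho,k_\rho)$ give $H=k_\rho\lceil1/\rho\rceil=O(\bar\rho^{-1})$. The matrices may be correlated with the sets $\mathcal I_k$, which are arbitrary.

**Assumption 3 (Total-variation mixing).** Each $W_k$ is doubly stochastic with non-negative entries. Almost surely, every row and column of every $W^{(k:k+H)}-J$ has $\ell_1$-norm at most $1/2$.

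By the Schur test, Assumption 3 implies Assumption 2 with the same $H$.

We use the two criteria
$$\mathcal E_{\rm nc}=\frac1N\sum_{t\le N}\mathbb E\|\nabla f(\bar x^{k_t})\|^2,\qquad\mathcal E_{\rm c}=\mathbb Ef\Big(\frac1N\sum_{t\le N}z_t\Big)-f^\star.$$
These are the criteria of Even et al. (2024), up to the at most $n$ computations in progress at either end of the run. Finally, set
$$\lambda^2=\eta L\sigma^2+\gamma^2L^2H\sigma^2\ \text{ on graphs},\qquad\lambda^2=\eta L\sigma^2\ \text{ for the server variant}.$$

## 4 General Convergence Analysis

The upper bounds assume $N\ge nH$. Below this threshold, the tuned rates do not improve on the initial point.

**Theorem 1 (Smooth non-convex rate).** Under Assumptions 1 and 2, every $\gamma\le1/(192LH)$ gives $\mathcal E_{\rm nc}=O\big(\frac{\Delta}{\eta N}+\lambda^2\big)$. For a tuned constant stepsize,
$$\mathcal E_{\rm nc}=O\left(\frac{nHL\Delta}{N}+\sqrt{\frac{L\Delta\sigma^2}{N}}+\Big(\frac{nL\Delta\sigma\sqrt H}{N}\Big)^{2/3}\right).$$
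The last term is absent for the server variant.

The reason is a counting argument. Cut the run into blocks of $24n$ updates. At most $n$ gradients cross each block boundary. The harm that they do, however late they arrive, is paid for by the progress in the blocks where they start and end.

**Theorem 2 (Smooth convex rates).** Let $f$ be convex and let Assumption 1 hold. Define $\Theta$ as follows.

**1.** Under Assumption 2, let $\Theta=H+\log(\tau/n)$, where $\tau\in[n,N]$ bounds the delays of the first $N$ updates. The choice $\tau=N$ is always valid.

**2.** Under Assumption 3, or for the server variant, let $\Theta=H$.

Then every $\gamma\le c/(L\Theta)$ gives $\mathcal E_{\rm c}=O\big(\frac{D^2}{\eta N}+\frac{\lambda^2}{L}\big)$. For a tuned constant stepsize,
$$\mathcal E_{\rm c}=O\left(\frac{n\Theta LD^2}{N}+\frac{\sigma D}{\sqrt N}+\Big(\frac{nD^2\sigma\sqrt{LH}}{N}\Big)^{2/3}\right).$$
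The last term is absent for the server variant.

The convex case is harder because stale gradients can push the iterates away from $x^\star$. For part 2, we show that gradient norms are nearly non-increasing along the run. This bounds the total displacement caused by harmful gradients, uniformly in the horizon.

**Theorem 3 (Matching lower bounds).** Let $n$ be even, $H\ge1$, and $N$ a multiple of $n$. For every $\gamma>0$, each of the following bounds holds for some one-dimensional convex problem and some deterministic schedule satisfying Assumption 3:
$$\mathcal E_{\rm nc}\ge c\min\Big\{L\Delta,\ \frac{\Delta}{\eta N}+\lambda^2\Big\},\qquad\mathcal E_{\rm c}\ge c\min\Big\{LD^2,\ \frac{D^2}{\eta N}+\frac{\lambda^2}L\Big\}.$$
If $\gamma LH>18$, the right-hand sides can be replaced by $cL\Delta$ and $cLD^2$.

Minimizing over $\gamma$ shows that Theorems 1 and 2.2 give the exact worst-case rates of (1) with a constant stepsize, whenever they improve on the initial point. One would like Theorem 2.2 to hold under Assumption 2 alone. It does not.

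**Theorem 4 (The convex correction cannot be removed).** For every $C_0>0$ there exist $n$ and $N\ge n$ with the following property. For all $\gamma,L,D>0$, there are a noiseless convex problem and a deterministic schedule of non-negative doubly stochastic matrices, satisfying Assumption 2 with $H=1$, such that $\mathcal E_{\rm c}\ge C_0\,nLD^2/N$.

## 5 Applications

The table gives the coefficient of $L\Delta/N$ or $LD^2/N$ in the rates, without bounded gradients.

| Setting | Reference | Stepsize | Coefficient |
|---|---|---|---|
| Server, non-convex | Koloskova et al. (2022) | constant | $\sqrt{n\tau_{\max}}$ |
| Server, both cases | Mishchenko et al. (2022) | delay-adaptive | $n$ |
| Server, both cases | Theorems 1 and 2.2 | constant | $n$ |
| Graph, both cases | Even et al. (2024) | constant | $nH+\sqrt{n\tau_{\max}}$ |
| Graph, non-convex | Theorem 1 | constant | $nH$ |
| Graph, convex | Theorem 2.1 | constant | $nH+n\log(\tau_{\max}/n)$ |
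| Graph, convex, Assumption 3 | Theorem 2.2 | constant | $nH$ |

**Periodic averaging.** Averaging all models every $H$ iterations satisfies Assumption 3. Asynchronous Local SGD therefore has delay-free rates in both cases.

**Pairwise gossip.** Suppose that each $W_k$ averages along one edge, as in the Loss Networks of Even et al. (2024). A product of $H$ such matrices fixes a subspace of dimension at least $n-H$, so Assumption 2 forces $H\ge\frac34(n-1)$. The logarithm in Theorem 2.1 is then absorbed by $H$ unless the delays are exponential in $n$.

## Conclusion

For averaged guarantees, a constant stepsize already makes asynchronous SGD robust to arbitrary delays. One gap remains. For convex objectives under mean-square mixing alone, the correction to $H$ is unbounded and at most logarithmic, and we do not determine its exact order. We have not treated heterogeneous objectives or schedules that depend on the samples.

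## Appendix A. Preliminaries

### A.1 The averaged sequence

Write the $t$-th stochastic gradient as $g_t=\nabla f(z_t)+\zeta_t$. Define
$$y_0=x^0,\qquad y_t=y_{t-1}-\eta g_t,\qquad d_t=z_t-y_{s_t}.$$
Then $y_{s_t}=\bar x^{r_t}$, so $d_t$ is a consensus error. It vanishes for the server variant. Since a node reads only after its previous update,
$$\text{the intervals }(s_t,t]\text{ belonging to one node are disjoint.}\tag{2}$$
In particular, each integer lies in at most $n$ of the intervals $(s_t,t]$.

Given the schedule, the $\zeta_t$ are martingale differences, whether we order the updates by application or by reading. Second moments are finite by smoothness and Assumption 1. Set
$$\mathcal G=\sum_{t\le N}\mathbb E\|\nabla f(z_t)\|^2,\qquad\mathcal C=\sum_{t\le N}\mathbb E\|d_t\|^2.$$

### A.2 Consensus control

The next bound is essentially Lemma 2 of Even et al. (2024).

**Lemma 1.** Under Assumptions 1 and 2, $\mathcal C\le8\gamma^2H^2\mathcal G+3\gamma^2H\sigma^2N$.

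*Proof.* Set all gradients after the $N$-th to zero, which does not change $z_1,\dots,z_N$. The pairs $(v_t,r_t)$ are distinct, so $\mathcal C\le\sum_k\mathbb E\|(I-J)\mathbf x^k\|^2$. Moreover,
$$(I-J)\mathbf x^k=-\gamma\sum_{j<k}W^{(j+1:k)}(I-J)\mathbf g^j.$$
Split $\mathbf g^j$ into true gradients and noise. Both parts depend only on the samples and on the schedule up to iteration $j$. Hence $W^{(j+1:k)}(I-J)$ multiplies their mean squares by at most $4^{-\lfloor(k-j-1)/H\rfloor}$.

By the Minkowski and Young convolution inequalities, the gradient part has total mean square at most $\gamma^2(2H)^2\mathcal G$. By orthogonality, the noise part has total mean square at most $\frac43\gamma^2H\sigma^2N$. Conclude with $\|a+b\|^2\le2\|a\|^2+2\|b\|^2$. ∎

## Appendix B. Proof of Theorem 1: smooth non-convex case

Let $m=24n$, so that $\eta Lm\le1/8$. Rounding $N$ up to a multiple of $m$ changes it by a factor of at most 25, so assume that $m$ divides $N$. We first condition on the schedule.

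Block $b$ consists of the updates in $(bm,(b+1)m]$. Set $w_b=y_{bm}$, $G_b=\nabla f(w_b)$ and $\mathcal A=m\sum_b\mathbb E\|G_b\|^2$. Let $\mathcal G_b$ be the part of $\mathcal G$ that comes from block $b$. For $bm\le s\le(b+1)m$,
$$\mathbb E\|y_s-w_b\|^2\le2\eta^2m(\mathcal G_b+\sigma^2).\tag{3}$$

**Late gradients.** Let $b(t)$ be the block of $t$ and let $b'(t)=\lfloor s_t/m\rfloor$. Call $t$ *late* if $b'(t)<b(t)$. Fix $b$. By (2), at most $n$ late updates have $b(t)=b$, because their intervals contain $bm$. Likewise, at most $n$ have $b'(t)=b$, because their intervals contain $(b+1)m$. Therefore
$$\sum_t\mathbb E\|G_{b'(t)}-G_{b(t)}\|^2\le4n\sum_b\mathbb E\|G_b\|^2=\mathcal A/6.$$

At most $2m$ updates in total have $b'(t)=b$. Passing from $\nabla f(z_t)$ to $G_{b(t)}$ through $\nabla f(y_{s_t})$ and $G_{b'(t)}$, and using (3), we get
$$\mathcal R:=\sum_t\mathbb E\|\nabla f(z_t)-G_{b(t)}\|^2\le\frac{\mathcal A}2+12L^2\eta^2m\,(m\mathcal G+\sigma^2N)+3L^2\mathcal C.$$

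**Descent.** Smoothness and (3) give
$$\mathbb Ef(w_{b+1})\le\mathbb Ef(w_b)-\eta\sum_{t:\,b(t)=b}\mathbb E\langle G_b,\nabla f(z_t)\rangle+L\eta^2m(\mathcal G_b+\sigma^2).$$
Sum over $b$ and use $2\langle a,a'\rangle=\|a\|^2+\|a'\|^2-\|a-a'\|^2$:
$$\mathcal A+\mathcal G\le2\Delta/\eta+\mathcal R+2\eta Lm\,\mathcal G+2\eta L\sigma^2N.$$
Insert the bound on $\mathcal R$ and use $\eta Lm\le1/8$ to obtain
$$\mathcal A+\mathcal G\le4\Delta/\eta+7\eta L\sigma^2N+6L^2\mathcal C.$$
Now average over the schedule and apply Lemma 1, or $\mathcal C=0$ for the server variant. Since $48\gamma^2L^2H^2\le1/2$,
$$\mathcal A+\mathcal G+L^2\mathcal C=O(\Delta/\eta+N\lambda^2).\tag{4}$$

**Conclusion.** We have $\bar x^{k_t}=y_{s}$ for some $s\in[t-n,t)$. For each $b$, at most $2m$ updates have $\lfloor s/m\rfloor=b$. So (3) gives
$$N\mathcal E_{\rm nc}\le4\mathcal A+\mathcal G/8+\eta L\sigma^2N,$$
and (4) proves the first claim. The tuned rate follows from
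$$\gamma=\min\Big\{\frac1{192LH},\ n\sqrt{\frac{\Delta}{L\sigma^2N}},\ \Big(\frac{n\Delta}{L^2H\sigma^2N}\Big)^{1/3}\Big\},$$
where the last entry is omitted for the server variant. ∎

## Appendix C. Proof of Theorem 2: smooth convex case

Let $S_0=D^2+\eta N\lambda^2/L$. Applying (4) with $\Delta=LD^2/2$ gives
$$\mathcal G+L^2\mathcal C=O(LS_0/\eta).\tag{5}$$
We will show that $\eta\sum_t\mathbb E[f(z_t)-f^\star]=O(S_0)$. Jensen's inequality then bounds $\mathcal E_{\rm c}$, and the stepsize is tuned as in Appendix B.

### C.1 Mean-square mixing

Condition on the schedule. Convexity and smoothness give, for all $p$,
$$\langle\nabla f(z_t),y_t-p\rangle\ge f(y_t)-f(p)-\tfrac L2\|y_t-z_t\|^2.$$
We also have $\|y_t-p\|^2=\|y_{t-1}-p\|^2-2\eta\langle g_t,y_t-p\rangle-\eta^2\|g_t\|^2$. Hence, for $p$ determined by the first $t-1$ samples,
$$\mathbb E\|y_t-p\|^2\le\mathbb E\|y_{t-1}-p\|^2-2\eta\,\mathbb E[f(y_t)-f(p)]+\delta_t,\tag{6}$$
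where $\delta_t=\eta L\,\mathbb E\|y_t-z_t\|^2+\eta^2\sigma^2$.

Let $S=D^2+\sum_{t\le N}\delta_t$ and $F_t=\mathbb Ef(y_t)-f^\star$. Taking $p=x^\star$, and then $p=y_u$, in (6) gives
$$\mathbb E\|y_t-x^\star\|^2\le S,\qquad2\eta\sum_{t=1}^NF_t\le S,\qquad\mathbb E\|y_t-y_u\|^2\le2\eta(t-u)F_u+\sum_{u<j\le t}\delta_j.\tag{7}$$

**Displacements.** Define weights $\mu_0=4S$ and $\mu_u=12\eta F_u+4\delta_u$ for $1\le u\le N$. Their total is at most $14S$. For $s<t$ and $\ell=t-s$, we claim that
$$\mathbb E\|y_t-y_s\|^2\le\sum_{u\ge0,\ s-\ell<u\le t}\mu_u.\tag{8}$$
If $s<\ell$, the sum includes $\mu_0$, and the first bound in (7) suffices. Otherwise, use $\|y_t-y_s\|^2\le2\|y_t-y_u\|^2+2\|y_s-y_u\|^2$ and the last bound in (7), and average over $u\in(s-\ell,s]$.

**Counting.** Fix $u$. We count the updates $t$ with $u\in(2s_t-t,t]$.

- At most $2n$ of them have delay at most $n$, since these satisfy $u\le t<u+2n$.
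- By (2), at most one per node has $u\in(s_t,t]$.
- The remaining ones satisfy $u\le s_t$, $\,t-u>2(s_t-u)$ and $n<t-u<2\tau$. For two of them $t<t'$ at the same node, $t'-u>2(s_{t'}-u)\ge2(t-u)$. There are thus at most $2+\log_2(\tau/n)$ per node.

The total is at most $n\Lambda$, where $\Lambda=5+\log_2(\tau/n)$. By (8), $\sum_t\mathbb E\|y_t-y_{s_t}\|^2\le14n\Lambda S$. Since $z_t=y_{s_t}+d_t$,
$$S\le D^2+28\gamma L\Lambda S+2\eta L\mathcal C+\eta^2\sigma^2N.$$
For $\gamma L\Lambda\le1/56$, absorb the second term, average over the schedule and use (5). This gives $\mathbb ES=O(S_0)$.

Finally, smoothness gives $f(z_t)-f^\star\le2(f(y_t)-f^\star)+L\|y_t-z_t\|^2$. Therefore $\eta\sum_t\mathbb E[f(z_t)-f^\star]\le2\,\mathbb ES$, which proves part 1. ∎

### C.2 Gradient norms are nearly non-increasing

From now on, $|X|=(\mathbb E\|X\|^2)^{1/2}$ for a random vector $X$. Let $f$ be convex, $\eta L\le1$, and $T=\mathrm{Id}-\eta\nabla f$.

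Put $a=\nabla f(x+e)-\nabla f(w)$. Co-coercivity gives $\langle a,x+e-w\rangle\ge\|a\|^2/L$, and we have $2\langle a,e\rangle\le\|a\|^2/L+L\|e\|^2$. Expanding the square,
$$\|x-\eta\nabla f(x+e)-Tw\|^2\le\|x-w\|^2+\eta L\|e\|^2.\tag{9}$$
In particular, $T$ is non-expansive, and so $\|\nabla f(T^mx)\|$ is non-increasing in $m$.

Next, for all $x,y$ and $m\ge1$,
$$\|\nabla f(T^mx)\|\le\|\nabla f(y)\|+\frac{\|x-y\|}{\eta m}.\tag{10}$$
To prove this, write $x_k=T^kx$ and $a_k=\nabla f(x_k)$. Smooth convexity gives
$$f(x_k)-f(x_{k+1})\ge\eta\langle a_{k+1},a_k\rangle+\tfrac1{2L}\|a_k-a_{k+1}\|^2\ge\tfrac\eta2\big(\|a_k\|^2+\|a_{k+1}\|^2\big).$$
Hence $f(x_k)\ge f(x_m)+\frac\eta2\|a_k\|^2+\eta(m-k-\frac12)\|a_m\|^2$ for $k<m$. Insert this in
$$\|x_{k+1}-y\|^2\le\|x_k-y\|^2-2\eta(f(x_k)-f(y))+\eta^2\|a_k\|^2$$
and sum over $k<m$:
$$\eta^2m^2\|a_m\|^2\le\|x-y\|^2-\|x_m-y\|^2+2\eta m\,(f(y)-f(x_m)).$$
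Since $f(y)-f(x_m)\le\|\nabla f(y)\|\,\|x_m-y\|$, the right-hand side is at most $\|x-y\|^2+\eta^2m^2\|\nabla f(y)\|^2$. This proves (10).

**Lemma 2.** Suppose that $\tilde x_{i+1}=\tilde x_i-\eta(\nabla f(\tilde x_i+e_i)+\zeta_i)+b_i$. Suppose also that $\zeta_i$ is centered given $(\tilde x_j,e_j)_{j\le i}$, and that $|\zeta_i|\le\sigma$. Then, for $s<t$,
$$|\nabla f(\tilde x_t)|\le|\nabla f(\tilde x_s)|+9\Big(\sigma\sqrt{\eta L}+L\max_{s\le i<t}|e_i|\Big)+L\sum_{s\le i<t}|b_i|.$$

*Proof.* Let $\nu=\eta^2\sigma^2+\eta L\max_{s\le i<t}|e_i|^2$. By (9) and induction, for $s\le u<u+m\le t$,
$$|\tilde x_{u+m}-T^m\tilde x_u|\le\sqrt{m\nu}+\sum_{u\le i<u+m}|b_i|.\tag{11}$$
Let $m_0=\lceil1/(\eta L)\rceil$. Choose $t=t_0>t_1>\dots>t_R=s$ with $t_{r-1}-t_r=2^{r-1}m_0$, except that the last gap may be shorter. Put $w_r=T^{t_{r-1}-t_r}\tilde x_{t_r}$ and $\rho_r=|\tilde x_{t_{r-1}}-w_r|$. Smoothness, (10) and monotonicity give, respectively,
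$$\begin{aligned}|\nabla f(\tilde x_t)|&\le|\nabla f(w_1)|+L\rho_1,\\|\nabla f(w_r)|&\le|\nabla f(w_{r+1})|+2^{1-r}L\rho_{r+1}\qquad(r<R),\\|\nabla f(w_R)|&\le|\nabla f(\tilde x_s)|.\end{aligned}$$
Add these inequalities and apply (11). Each $|b_i|$ receives weight at most $L$. The other terms total at most $L\sqrt{m_0\nu}\,(1+\sum_{r\ge1}2^{1-r/2})\le6L\sqrt{m_0\nu}$. Conclude with $m_0\le2/(\eta L)$. ∎

### C.3 Total-variation mixing and the server variant

Fix the schedule. Inequality (5) still applies, because Assumption 3 holds for each realization. Let $\varepsilon=\gamma LH$ and $A=468$. We take $\varepsilon$ below a small absolute constant, and in particular $47A\varepsilon\le1/2$.

Relabel the first $N$ updates as $i=1,\dots,N$ so that the reading iterations $r_i$ are non-decreasing. Every update applied before iteration $r_i$ then has a label smaller than $i$. Set
$$\bar z_i=\bar x^{r_i},\qquad h_i=|\nabla f(z_i)|,\qquad\Gamma_i=\lambda+|\nabla f(\bar z_i)|.$$
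The set $P_i=\{j<i:k_j\ge r_i\}$ of pending gradients has at most $n$ elements. We put $P_{N+1}=\emptyset$. Then
$$\bar z_i=x^0-\eta\sum_{j<i}g_j+\eta\sum_{j\in P_i}g_j,\qquad d_i=z_i-\bar z_i=\sum_{j:\,k_j<r_i}c_{ij}g_j.$$
Here $c_{ij}=-\gamma(W^{(k_j+1:r_i)}-J)_{v_iv_j}$ on graphs, and $c_{ij}=0$ for the server variant.

Call $\ell(i,j)=r_i-k_j-1$ the *lag*, and let $\omega_\ell=2^{1-\lfloor\ell/H\rfloor}$. By Assumption 3, at a fixed lag $\ell$ both $\sum_j|c_{ij}|$ and $\sum_i|c_{ij}|$ are at most $\gamma\omega_\ell$. Also,
$$|c_{ij}|\le\gamma,\qquad\sum_\ell\omega_\ell=4H,\qquad\sum_\ell(\ell+2)\omega_\ell\le12H^2.$$

**Step 1: isolating the harmful part of each gradient.** Define the deterministic quantities
$$Q_{j,\ell}=\{i\ge j:r_i\le k_j+1+\ell\},\qquad\theta_{j,\ell}=\Big(h_j-A\min_{i\in Q_{j,\ell}}\Gamma_i\Big)_+,$$
$$u_i=\sum_j|c_{ij}|\,\theta_{j,\ell(i,j)},\qquad U=\sum_iu_i.$$
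Each $Q_{j,\ell}$ is an interval of labels starting at $j$.

Since $i\in Q_{j,\ell(i,j)}$, we have $h_j\le A\Gamma_i+\theta_{j,\ell(i,j)}$. The noise in $d_i$ has norm at most $\sigma(\sum_jc_{ij}^2)^{1/2}\le2\lambda/L$. We can therefore write $d_i=d_i'+d_i''$, both deterministic multiples of $d_i$, with
$$L|d_i'|\le4A\varepsilon\Gamma_i+2\lambda,\qquad|d_i''|\le u_i.$$
It follows that
$$h_i\le3\Gamma_i+Lu_i.\tag{12}$$

Similarly, write $\nabla f(z_j)=p_j+q_j$, both deterministic multiples of $\nabla f(z_j)$, with $|q_j|=\theta_{j,0}$ and $|p_j|\le A\min_{Q_{j,0}}\Gamma$. Define the virtual sequence
$$\tilde x_i=x^0-\eta\sum_{j<i}g_j+\eta\sum_{j\in P_i}q_j,\qquad e_i=\bar z_i+d_i'-\tilde x_i.$$
Then $\bar z_i-\tilde x_i=\eta\sum_{j\in P_i}(p_j+\zeta_j)$. Since $j\in P_i$ implies $i\in Q_{j,0}$,
$$L|\bar z_i-\tilde x_i|\le A\varepsilon\Gamma_i+\lambda,\qquad L|e_i|\le5A\varepsilon\Gamma_i+3\lambda.\tag{13}$$

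Because $z_i=\tilde x_i+e_i+d_i''$, the virtual sequence satisfies the hypotheses of Lemma 2 with
$$|b_i|\le\beta_i:=\eta Lu_i+\eta\sum_{j\in P_i\triangle P_{i+1}}\theta_{j,0}.$$
Each $j$ enters and leaves the pending set at most once, so
$$B:=\sum_i\beta_i\le\eta LU+2\eta\sum_j\theta_{j,0}.\tag{14}$$

**Step 2: near-monotonicity.** For $s\le t$, let $M=\max_{s\le i\le t}\Gamma_i$. Lemma 2 and (13) give
$$M\le\Gamma_s+38\lambda+47A\varepsilon M+L\sum_{s\le i<t}\beta_i.$$
Since $\lambda\le\Gamma_s$,
$$\Gamma_t\le78\Big(\Gamma_s+L\sum_{s\le i<t}\beta_i\Big).\tag{15}$$

**Step 3: the harmful parts are summable.** Fix $\ell$. By taking every $(\ell+2)$-th update of each node, we split the intervals $Q_{j,\ell}$ into $n(\ell+2)$ families of disjoint intervals.

Within one family, let $j_1<j_2<\cdots$ be the labels with $3\Gamma_j>A\min_{Q_{j,\ell}}\Gamma$. Let $i_m$ attain this minimum for $j_m$. Then $i_m<j_{m+1}$, and (15) gives
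$$\Gamma_{j_{m+1}}\le\tfrac12\Gamma_{j_m}+78L\sum_{i_m\le i<j_{m+1}}\beta_i.$$
Bound $\Gamma_{j_1}$ by (15) with $s=1$, and sum over $m$. This gives $\sum_m\Gamma_{j_m}\le156Y$, where $Y=\Gamma_1+LB$. By (12), summing over all families,
$$\sum_j\theta_{j,\ell}\le468\,n(\ell+2)Y+LU.$$
The column bounds on $(c_{ij})$ now yield
$$U\le\gamma\sum_\ell\omega_\ell\sum_j\theta_{j,\ell}\le O(\gamma nH^2Y)+4\varepsilon U.$$
Thus $\eta LU=O(\varepsilon^2Y/L)$, and (14) gives $LB=O(\varepsilon(\Gamma_1+LB))$. For small $\varepsilon$, we conclude that $LB=O(\varepsilon\Gamma_1)$. Since $\Gamma_1\le\lambda+LD$ and $N\ge nH$, this gives $B^2=O(S_0)$.

**Step 4: conclusion.** By convexity,
$$|\tilde x_i-\eta g_i-x^\star|^2\le|\tilde x_i-x^\star|^2-2\eta\,\mathbb E[f(z_i)-f^\star]+2\eta h_i|z_i-\tilde x_i|+\eta^2(h_i^2+\sigma^2).$$
By (13), (5) and $\Gamma_i\le\lambda+h_i+L|d_i|$, the last two terms sum to $O(S_0)$.

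Moreover, $|\tilde x_{i+1}-(\tilde x_i-\eta g_i)|\le\beta_i$. With $R=\max_{i\le N+1}|\tilde x_i-x^\star|$, we therefore have, for all $t\le N$,
$$|\tilde x_{t+1}-x^\star|^2+2\eta\sum_{i\le t}\mathbb E[f(z_i)-f^\star]\le O(S_0)+2RB.$$
Maximizing over $t$ gives $R^2=O(S_0)$. Taking $t=N$ then proves part 2. ∎

## Appendix D. Proof of Theorem 3: lower bounds

Let $K=N/n$. For the criterion $\mathcal E_{\rm nc}$, set $D^2=2\Delta/L$. We call $cL\Delta$ and $cLD^2$ the *trivial bounds*. Unless stated otherwise, all nodes update at every iteration, $W_k=J$, and there is no noise. It suffices to obtain each term on a separate instance.

**The initial condition.** Take $f(x)=\mu x^2/2$ with $\mu=\min\{L,1/(2\gamma K)\}$. Then $x^k\ge x^0/2$ for $k\le K$ when $x^0>0$. Starting at $D$ gives $\mathcal E_{\rm c}\ge c\mu D^2$. Starting at $\sqrt{2\Delta/\mu}$ gives $\mathcal E_{\rm nc}\ge c\mu\Delta$. As $\gamma K=\eta N$, these are the first terms. They are the trivial bounds if $\gamma LK<24$.

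**Very large stepsizes.** If $\gamma L\ge3$, take $f(x)=Lx^2/2$ and $x^0=D$. Then $x^k=q^kD$ with $q\le-2$. Every iterate has modulus at least $D$, and their average has modulus at least $D/2$. This gives the trivial bounds.

In all other cases, replace $L$ by $L/3$, so that $\gamma L\le1$. We use
$$f(x)=\tfrac L2x_+^2+\tfrac L4x_-^2,\qquad f'(x)=\tfrac{3L}4x+\tfrac L4|x|.$$
Let $m_k=\mathbb E\bar x^k$ and $a_k=\frac1n\sum_v\mathbb E|x_v^k|$. An iteration in which all nodes update with gradients at their current models gives
$$m_{k+1}=\big(1-\tfrac34\gamma L\big)m_k-\tfrac14\gamma L\,a_k.\tag{16}$$
We will use $f(x)\ge Lx^2/4$ and $|f'(x)|\ge L|x|/2$.

**The case $\gamma LH>6$.** Start at $-D$ and split the nodes into two halves. Let $\ell_0=2\lceil1/(2\gamma L)\rceil$, so that $1\le\gamma L\ell_0\le3$.

For $\ell_0$ iterations, only the first half updates and $W_k=I$. All models stay in $[-D,-D/8]$, and the halves end at distance at least $(1-e^{-1/2})D\ge D/3$.

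Afterwards, all nodes update and $W_k=\alpha\Pi+(1-\alpha)J$, where the permutation $\Pi$ swaps the halves and $\alpha=1-\gamma L/2$. Assumption 3 holds because $2\alpha^{H-\ell_0}\le2e^{-3/2}<1/2$.

At each of these iterations, the gap between the halves is multiplied by $-(\alpha+\gamma L_k)$ for some $L_k\in[L/2,L]$. Its modulus never decreases, so $a_k\ge D/6$. By (16) and induction, $m_k\le-D/18$ throughout. The initial phase uses a multiple of $n$ updates, so the average query point is also at most $-D/18$. This gives the trivial bounds.

**The case $\gamma LH\le6$ and $\gamma LK\ge24$.** Start at $0$, with additive $\mathcal N(0,\sigma^2)$ noise. Take $W_k=J$ if $H$ divides $k$, and $W_k=I$ otherwise. Let $\Sigma=\sum_{k\le K/2}a_k$. Unrolling (16) gives $m_k\le0$ and
$$-\sum_{k<K}m_k\ge\tfrac13\Big(1-e^{-\frac34\gamma L(K/2-1)}\Big)\Sigma\ge\Sigma/6.\tag{17}$$

Write the recursion for $\bar x$ over $\ell$ iterations and isolate the noise. Taking expected absolute values gives
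$$\gamma\sigma\sqrt{\frac{2\ell}{\pi n}}\le a_{k+\ell}+a_k+\gamma L\sum_{k\le j<k+\ell}a_j.$$
If $(k,k+\ell)$ contains no multiple of $H$, the same argument at a single node gives this inequality with $n$ replaced by $1$.

Sum the first inequality over $k\le K/4$, with $\ell=\lceil1/(\gamma L)\rceil$. Sum the second over the admissible $k\le K/4$, with $\ell=\lceil H/2\rceil$; at least half of these $k$ are admissible. In both cases $\ell\le K/4$ and $\gamma L\ell\le6$, so the right-hand sides total at most $8\Sigma$. Therefore
$$\Sigma/K\ge c\big(\sigma\sqrt{\eta/L}+\gamma\sigma\sqrt H\big)\ge c\lambda/L.$$
By (17) and Jensen's inequality, $\mathcal E_{\rm nc}\ge c\lambda^2$ and $\mathcal E_{\rm c}\ge c\lambda^2/L$. ∎

## Appendix E. Proof of Theorem 4: necessity of the convex correction

**Proposition 1.** Let $0<\beta\le1/10$ and $U\ge1$. There is an even $n$ such that the following holds for arbitrarily large multiples $N$ of $n$. There are a convex $2\beta$-smooth function minimized at $0$, a starting point of norm $\sqrt2$, and a schedule as in Theorem 4, for which the noiseless recursion (1) with $\gamma=1$ has $\mathcal E_{\rm c}\ge nU^2/(16N)$.

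This implies Theorem 4. If $2\beta\le\gamma L\le18$, the rescaled function $x\mapsto\frac{D^2}{2\gamma}f(\sqrt2x/D)$ is $L$-smooth and gives $\mathcal E_{\rm c}\ge U^2nLD^2/(576N)$. For all other stepsizes, Theorem 3 gives $\mathcal E_{\rm c}\ge cLD^2\min\{1,n/(\beta N)\}$. Choose $\beta$ small, then $U$ large, then $N$ large.

The idea of the construction is as follows. One stale gradient creates a disagreement whose $\ell_1$-norm survives for about $\log n$ iterations. Other nodes record it in their pending gradients. These are applied after the model has slowly moved elsewhere, and they push it away from the minimizer.

### E.1 The communication pattern

For $n$ an even square, there is a non-negative doubly stochastic matrix $P$ with $\|P-J\|_{\rm op}\le1/2$ and at most $q$ non-zero entries per column, where $q\ge2$ is an absolute constant. A fixed power of the Margulis–Gabber–Galil expander has these properties (Hoory et al., 2006, Section 8).

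Write $n=2M$. The nodes consist of $M$ *reserves*, one *driver* and $M-1$ *recorders*. Let $\Lambda=\lfloor\log_q(n/8)\rfloor$.

Start with a unit mass on a reserve, and apply $\Lambda$ matrices obtained from $P$ by permuting rows and columns. We can arrange that the successive mass vectors $\pi^1,\dots,\pi^\Lambda$ do not depend on the reserve and are supported on disjoint sets $S_1,\dots,S_\Lambda$ of recorders. This is possible because $\sum_{r\le\Lambda}q^r\le n/4$. Then
$$\Xi:=\sum_r\sum_{v\in S_r}(\pi_v^r-1/n)_+\ge\Lambda-\tfrac14\longrightarrow\infty\qquad(n\to\infty).$$
All other iterations use $J$. Assumption 2 therefore holds with $H=1$.

### E.2 An ideal run

Points have coordinates $p=(u,w,p_1,\dots,p_{2M+1})$, and $x^0=e_w+e_1$. Set
$$\kappa=2U,\qquad\delta=\frac UM,\qquad\theta=\frac{2U(1+\kappa^2)^2}{\beta^2\,\Xi},\qquad\alpha=\frac{\beta\theta}{1+\kappa^2}.$$
Let $\nu_0=-e_u+\kappa e_w$ and $\nu_j=e_u+\kappa e_{2j}$ for $1\le j\le M$. Define
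$$C=\{p:\langle\nu_0,p\rangle\le\kappa-\theta,\ \langle\nu_j,p\rangle\le c_j\text{ for }1\le j\le M\},\qquad f_0=\tfrac\beta2\,\mathrm{dist}(\cdot,C)^2.$$
We first describe the run, then choose the $c_j$ and check that the gradients used are those of $f_0$. In this subsection, $o(1)$ refers to $n\to\infty$. Note that $\theta$, $\alpha$ and $\delta$ are $o(1)$.

Besides iterations of (1), the ideal run may use **projection steps**. Such a step replaces the common model of all nodes by its projection onto a cone
$$K(i,\phi)=\{w\le0,\ \ p_l\ge0\text{ for all }l,\ \ p_l=0\text{ for }l<i,\ \ p_i\sin\phi\le p_{i+1}\cos\phi\},\qquad\phi\in[0,\pi/2].$$
These cones decrease with $\phi$, and $K(i,\pi/2)=K(i+1,0)$.

A *turn* from $e_i$ by the angle $\phi$ consists of the $m=n^2$ projections onto $K(i,l\phi/m)$ for $l=1,\dots,m$. It leaves $u$ and $w$ unchanged, and maps $Re_i$ to
$$R\cos^m(\phi/m)\,(\cos\phi\,e_i+\sin\phi\,e_{i+1}).$$
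During a turn, $p_i$ decreases and $p_{i+1}$ increases.

**Initial phase.** Every node starts by computing $\nabla f_0(x^0)=\alpha\nu_0$. The reserves keep this gradient pending, and the other nodes update repeatedly with $W=J$.

Let $V_k$ and $V_k'$ be the violations of constraint 0 at the network average and at the active nodes. Then $V_0=V_0'=\theta$ and
$$V_{k+1}=V_k-\beta V_k'/2,\qquad V'_{k+1}=V_k-\beta V_k'.$$
By induction, $0\le V_k'\le V_k$. Hence $\sum_kV_k'<\infty$, and both sequences tend to $0$. The ideal run passes to this limit, where all models equal $x^0-\theta\nu_0/(1+\kappa^2)$ and the non-reserves hold zero gradients. It then projects onto $K(1,0)$, which sets $w=0$.

**Rounds.** For $j=1,\dots,M$, do the following.

(a) Turn from $e_{2j-1}$ by $\pi/2$, reaching a common model $p$.

(b) Reserve $j$ applies its gradient $\alpha\nu_0$ and never finishes again. Next apply the $\Lambda$ matrices of Section E.1, with $\mathcal I=S_r$ at the $r$-th. Each $v\in S_r$ applies a zero gradient and reads the model $p-\pi_v^r\alpha\nu_0$. Finally, the driver applies a zero gradient with $W=J$, and all models become $p^+=p-\alpha\nu_0/n$.

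Define $c_j=\langle\nu_j,p^+\rangle$. Since $\langle\nu_j,\nu_0\rangle=-1$, recorder $v\in S_r$ now holds the gradient
$$\frac{\beta\alpha\,(\pi_v^r-1/n)_+}{1+\kappa^2}\,\nu_j.$$
By the choice of $\theta$, these gradients sum to $n\delta\nu_j$.

(c) Turn from $e_{2j}$ by an angle chosen so that $p_{2j}=\kappa\delta$ at the end. Such an angle exists by continuity.

(d) The recorders in $\bigcup_rS_r$ apply their gradients with $W=J$. The driver then applies a zero gradient with $W=J$. The common model moves by $-\delta\nu_j$, so $p_{2j}$ becomes $0$ and $u$ decreases by $\delta$.

**Consistency.** The turns together reduce the radius by $O(M/m)$. The steps (d) together reduce its square by $M\kappa^2\delta^2$. So the radius is $1-o(1)$ at the start of every turn.

Every model in the run has $-U-o(1)\le u\le o(1)$, and the final common model has $u=-U+o(1)$. Hence $c_j\ge U-o(1)$, and $0\in C$ for large $n$.

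Constraint $j\ge1$ has slack at least $U-o(1)$ wherever $p_{2j}=o(1)$. This covers every stage except (a)–(c) of round $j$. In (a) and (c), constraint $j$ holds by the monotonicity of $p_{2j}$. Constraint 0 has slack at least $U-o(1)$ once $w\le0$.

Thus the only violated constraints are constraint 0 in the initial phase and constraint $j$ in (b). They are violated by $o(1)$, while all the others have slack. The stated gradients are therefore those of $f_0$. In particular, the driver always reads zero gradients after the initial phase, and so do the recorders in (d).

Fix $n$ large enough for these statements, with final value $u\le-0.9U$. Append one last projection, onto the intersection of the last cone with $\{u=0\}$.

The projection sets now form a decreasing sequence $K_1\supseteq\dots\supseteq K_R\ni0$. Projection $r$ has both endpoints in $C\cap K_{r-1}$, where $K_0$ is the whole space.

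### E.3 Realizing the ideal run

For small $\epsilon>0$, define
$$f=f_0+\sum_{r=1}^R\frac{\epsilon^r}2\,\mathrm{dist}(\cdot,K_r)^2.$$
This function is convex, $2\beta$-smooth and non-negative, with $f(0)=0$. Now $n$ is fixed, $\eta=1/n$, $L=2\beta$, and $o(1)$ refers to $\epsilon\to0$.

We show by induction over the stages that a true run of (1) on $f$ reproduces all models and all relevant pending gradients of the ideal run, up to $o(1)$.

For single iterations, this follows by continuity. For the initial phase, use a duration that tends to infinity slowly enough, and is at most $1/\epsilon$. Replace projection $r<R$ by $T_r=\lceil\epsilon^{-r-1/2}\rceil$ iterations in which only the driver updates, with $W=J$.

Let this projection map $p$ to $p'$. The points
$$w_t=p'+(1-\eta\epsilon^r)^t(p-p')$$
lie in $C\cap K_{r-1}$. They are therefore exactly gradient descent on $f$ with the terms of index greater than $r$ removed. The removed terms have gradients $O(\epsilon^{r+1})$ along this path. By non-expansiveness, gradient descent on $f$ started at $p+o(1)$ stays within $o(1)+O(T_r\epsilon^{r+1})=o(1)$ of $w_t$.

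It remains to compare the network average $y_t$ during this stage with gradient descent. The first gradient $g_1$ is $o(1)$. For $t\ge2$, we have $g_t=\nabla f(y_{t-1}+e_t)$ with $\|e_t\|\le\|g_{t-1}\|$. Smoothness then gives
$$f(y_t)\le f(y_{t-1})-\eta(1-L)\|g_t\|^2+\tfrac{\eta L}2\|g_{t-1}\|^2.$$
Since $L\le1/5$, $f\ge0$ and $f(y_1)\to f_0(p)=0$, we obtain $\sum_t\|g_t\|^2=o(1)$.

By (9), $y_t$ and all the local models stay within $o(1)$ of $w_t$, uniformly in $t$. At the end of the stage they equal $p'+o(1)$, and the driver's pending gradient is $o(1)$. This completes the induction.

For the last projection, let the driver make $T_R=n\epsilon^{-R}+O(n)$ updates, chosen so that the total number $N$ of updates is a multiple of $n$. The same comparison applies. The earlier stages use $o(T_R)$ updates, at bounded query points.

The $u$-coordinate of the average query point therefore tends to $(1-e^{-1})$ times the value of $u$ before the last projection. It eventually has modulus at least $U/2$. Since $f(p)\ge\epsilon^Ru^2/2$ and $\epsilon^R\ge n/(2N)$ for small $\epsilon$,
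$$\mathcal E_{\rm c}\ge\frac{\epsilon^RU^2}{8}\ge\frac{nU^2}{16N}.$$
This proves Proposition 1, and with it Theorem 4. ∎
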